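\documentclass[10pt]{article}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bY}{\bar Y}
\newcommand{\tw}{\tilde\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[2]{\medskip\noindent\emph{Step #1} (#2).}

\begin{document}

\title{Regularized Stokes Immersed Boundary Problems in\\ Two Dimensions: Unconditional Convergence,\\ Optimal Rates, and the $H^2$ Threshold}
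\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a closed Hookean string in a planar Stokes flow, coupled to the fluid through a regularized $\delta$-function of width $\e$. Tong proved convergence to the un-regularized dynamics as $\e\to0$, assuming that the regularized strings stay bounded in $H^r$, $r\in[9/4,3)$, and well-stretched, uniformly in $\e$. He asked whether these assumptions are needed. We prove that both hold for every $r\ge2$ and every smooth even mollifier, on any compact interval of existence of the limit. The convergence is strong in $H^r$, and the error estimates hold without logarithmic losses. The exponent $2$ is sharp: for $3/2<r<2$ the uniform bound fails for generic data in $H^r$. Convergence in $H^1$ nevertheless persists, at the optimal rate, and extends to the critical space $B^{3/2}_{2,1}$.
\end{abstract}

\section{Introduction}

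In Peskin's immersed boundary method \cite{Pes02}, an elastic structure and the surrounding fluid exchange force and velocity through a regularized $\delta$-function. Tong \cite{Tong} isolated the effect of this regularization in a continuous model, and showed that the model approximates the original problem as long as its solutions obey certain bounds uniformly in the regularization parameter. This paper determines, in the Sobolev scale, when those bounds are true, and proves convergence without assuming them.

\subsection{The 2-D Stokes immersed boundary problem}

Let $\T=\R/2\pi\mathbb Z$, and let $X(\cdot,t):\T\to\R^2$ describe a Hookean string. With primes denoting $s$-derivatives, its motion in a Stokes flow is governed by
\begin{equation}\label{peskin}
\partial_tX(s)=\int_\T G(X(s)-X(s'))X''(s')\,ds',\qquad G(x)=\frac1{4\pi}\Big(-\ln|x|\,Id+\frac{x\otimes x}{|x|^2}\Big).
\end{equation}
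A curve $Y$ is \emph{well-stretched with constant} $\lambda>0$ if $|Y(s)-Y(s')|\ge\lambda|s-s'|$, where the right side uses the distance on $\T$. The right side of \eqref{peskin} has the form $\cL X+g_X$, where $\cL=-\frac14(-\Delta)^{1/2}$ and $g_X$ is of lower order.

Lin and Tong \cite{LT} proved that each well-stretched $X_0\in H^{5/2}$ generates a well-stretched local solution in $C_TH^{5/2}:=C([0,T];H^{5/2}(\T))$. Mori, Rodenberg and Spirn \cite{MRS} independently treated H\"older data. Scaling-critical data were studied in \cite{GMS,CN,CS}, and the Navier--Stokes case in \cite{TW}.

Write $B^\rho=B^\rho_{2,1}(\T)$. We call $X$ a \emph{solution of regularity $r$} on $[0,T]$ if it solves \eqref{peskin}, is well-stretched with a fixed constant $\lambda$ on $[0,T]$, and
\[
X\in C_TH^r\quad\text{if }r>\tfrac32,\qquad\qquad X\in C_TB^{3/2}\cap L^2_TB^2\quad\text{if }r=\tfrac32 .
\]
The second class is scaling-critical and contains the solutions of Cameron and Strain \cite{CS}. No smallness of $T$ or $X$ is required.

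\subsection{The $\e$-regularized 2-D Stokes immersed boundary problem}

Throughout, $\phi\in C_0^\infty(\R^2)$ is even and has integral one. It need not be radial or nonnegative. Put
\[
\delta_\e=\e^{-2}\phi(\cdot/\e),\qquad \varphi=\phi*\phi,\qquad K=\delta_\e*\delta_\e*G .
\]
Let $Y_\#F$ denote the force $\psi\mapsto\int_\T F\cdot\psi(Y)\,ds$. Spreading the force and interpolating the velocity with $\delta_\e$ leads to
\begin{equation}\label{reg}
\partial_tY=v(Y),\qquad v=K*(Y_\#Y'').
\end{equation}
By \cite[Theorem 1.1 and its proof]{Tong}, for fixed $\e$ and $Y_0\in H^\beta$, $\beta\ge1$, this problem has a unique global solution, which is $C^1$ in time with values in $H^\beta$ and depends continuously on $Y_0$ in $H^1$. We write $X^\e$ for the solution with the same datum $X_0$ as $X$.

The convergence theorem \cite[Theorem 1.2]{Tong} concerns radial $\phi$ and $r=2+\theta\in[9/4,3)$. It assumes that, on $[0,T]$ and uniformly in $\e$,
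\begin{center}
(i) $X^\e$ is bounded in $\dot H^r$,\qquad\qquad (ii) $X^\e$ is well-stretched.
\end{center}
It concludes that $X^\e\to X$ weakly-$*$ in $H^r$. With $m_1=\int|x|\varphi\,dx$, the error is bounded by $|m_1|\e+\e^{1+\theta}|\ln\e|^\theta$ in $H^{1/2}$, by $|\ln\e|^{1/2}$ times this quantity in $\dot H^1$, and by $\e^\theta|\ln\e|^{1/2}$ in $\dot H^2$. The difficulty with (i) and (ii) is that \eqref{reg} hardly damps frequencies above $1/\e$. Tong avoids them by adding a Fourier truncation to the model \cite[Theorem 1.3]{Tong}, and leaves the question for \eqref{reg} itself open \cite[Section 5.3]{Tong}. Related work includes static error estimates for the discrete method \cite{Mori,LM} and a convergence proof with a $\delta$-function of fixed width \cite{MP}.

\subsection{Main results}

For unit vectors $\tau$ define, as in \cite[Section 5.1]{Tong},
\[
\tilde m_1(\tau)=\int_{\R^2}|x\cdot\tau^\perp|\,\varphi(x)\,dx,\qquad\qquad p=\begin{cases}2&\text{if }\tilde m_1\equiv0,\\ 1&\text{otherwise.}\end{cases}
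\]
For radial $\phi$ one has $\tilde m_1=2m_1/\pi$.

\begin{theorem}[Uniform bounds, convergence, and error estimates]\label{thm:main}
Let $X$ be a solution of regularity $r\ge2$ on $[0,T]$. There are $C,\e_0>0$, depending only on $\phi$, $r$, $T$, $\lambda$ and $\|X\|_{C_T\dot H^r}$, such that for $\e\le\e_0$:
\begin{enumerate}
\item $\|X^\e\|_{C_T\dot H^r}\le C$, and $X^\e$ is well-stretched on $[0,T]$ with constant $\lambda-C\e^{1/2}$;
\item for all $\gamma\in[\frac12,r]$,
\begin{equation}\label{rate}
\|X^\e-X\|_{C_TH^\gamma}\le C\e^{\min\{p,\,r-\gamma\}}.
\end{equation}
\end{enumerate}
Moreover, $X^\e\to X$ strongly in $C_TH^r$.
\end{theorem}

\begin{theorem}[Rough and critical data]\label{thm:rough}
Let $X$ be a solution of regularity $r\in[\frac32,2)$ on $[0,T]$. Then $\|X^\e-X\|_{C_TH^1}=o(\e^{r-1})$ as $\e\to0$.
\end{theorem}

\begin{theorem}[Failure of the uniform bound below $H^2$]\label{thm:fail}
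Let $\frac32<r<2$. For every $\phi$ as above, the open set of well-stretched curves in $H^r$ contains a dense $G_\delta$ set of data $X_0$ such that
\[
\limsup_{\e\to0}\|X^\e\|_{C_T\dot H^r}=\infty\qquad\text{for every }T>0 .
\]
\end{theorem}

\begin{proposition}[Optimality of the rates]\label{prop:opt}
Let $X$ be a solution of regularity $r>\frac32$ on $[0,T]$.
\begin{enumerate}
\item If $\|X^\e-X\|_{C_TH^\gamma}=O(\e^\beta)$ for some $\gamma\in[\frac12,r]$ and $\beta>r-\gamma$, then $X_0\in H^{r'}$ for some $r'>r$.
\item If $X_0$ is smooth and $\tilde m_1(X_0'/|X_0'|)\,X_0'\cdot X_0''\not\equiv0$, then $\liminf_{\e\to0}\e^{-1}\|X^\e-X\|_{C_TH^{1/2}}>0$.
\end{enumerate}
\end{proposition}

\begin{remark}
For $r=2+\theta$, estimate \eqref{rate} removes all the logarithms from the bounds quoted above. When $p=2$, it also improves the $H^{1/2}$ rate from $\e^{1+\theta}$ to $\e^{\min\{2,3/2+\theta\}}$. Together with Proposition \ref{prop:opt}, it confirms the prediction of \cite[Section 5.1]{Tong} that $\tilde m_1\equiv0$ is the condition for better than first-order accuracy with non-radial kernels. We do not claim that the cap $\e^2$ is optimal for every kernel with $p=2$.
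\end{remark}

\subsection{Scheme of the proofs and organization of the paper}

Let $Y=X^\e$ and $Z=Y-X$. Instead of perturbing $\cL$, we keep the whole regularized operator, which is nonnegative at all frequencies. This gives an $H^1$-estimate for $Z$ that closes as long as $\|Z'\|_{L^2}\ll\e^{1/2}$. Bootstraps in which the error stays below the smoothing scale are familiar from vortex methods \cite{BM}.

For higher norms we split $Y=\bY+w$ at frequency $\sim1/\e$. The undamped part $w$ is transported by $v$, and it acts on the fluid through a quadratic stress. We absorb this stress into the dissipation, at the cost of a growth rate $\e^{-2}\|w'\|_{L^2}^2\sim\e^{2(r-2)}$. This is the origin of the threshold $r=2$.

For $r<2$ the stress of a suitable wave packet produces an unbounded shear across the string, which then amplifies finer oscillations. The passage from large Lagrangian deformation to norm inflation follows Bourgain and Li \cite{BL}; see also \cite{MY}.

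Section \ref{sec:static} contains the static estimates. Section \ref{sec:dyn} proves Theorems \ref{thm:main} and \ref{thm:rough} and Proposition \ref{prop:opt}. Section \ref{sec:fail} proves Theorem \ref{thm:fail}, and Section \ref{sec:disc} lists some open problems.

\section{Static Estimates for the String Velocity}\label{sec:static}

\subsection{Preliminaries}

We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and pairing of $L^2(\T)$. Set $D=-i\partial_s$, $\la k\ra=(1+k^2)^{1/2}$, and $[Y]_h=Y(s+h)-Y(s)$. For $j\ge0$, let $\Delta_j$ be the sharp projection onto $2^j\le|k|<2^{j+1}$, and let
\[
\|f\|_{\dot B^\rho}=\sum_j2^{\rho j}\|\Delta_jf\|,\qquad \|f\|_\cA=\sum_k|\hat f_k|\lesssim|\hat f_0|+\|f\|_{\dot B^{1/2}} .
\]
Given $X$, put $M=\|X\|_{C_T\dot B^{3/2}}$. Let $\cC$ be the set of curves with $\|Y\|_{\dot B^{3/2}}\le2M$ that are well-stretched with constant $\lambda/2$. For $Y\in\cC$ and $\rho\ge0$ we have $\|Y\|_{\dot H^\rho}\gtrsim1$, which lets us absorb additive constants. Implicit constants may depend on $\phi,\lambda,M$ and the exponents involved. In estimates along the evolution they may also depend on $T$ and the norm of $X$ in its class. They never depend on $\e\in(0,1)$.

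Define
\[
S_YF(s)=\int_\T K([Y]_h)F(s+h)\,dh .
\]
Define $S_Y^0$ in the same way with $G$ in place of $K$, and let $E_Y=S_Y-S_Y^0$. These operators are symmetric. Equations \eqref{peskin} and \eqref{reg} read $\partial_tX=S_X^0X''$ and $\partial_tY=S_YY''$.

The kernel $K$ is even, and $|\nabla^jK(x)|\lesssim(|x|+\e)^{-j}$ for $j\ge1$. Hence, if $U\in\cC$, $|h|\le\pi$ and $|x-[U]_h|\le3\e$, then for $j\ge1$
\begin{equation}\label{near}
|\nabla^jK(x)|\lesssim(|h|+\e)^{-j},\qquad|\nabla^jK(x)-\nabla^jK([U]_h)|\lesssim\e(|h|+\e)^{-j-1}.
\end{equation}
Also $K(x)-G(x)=\mathsf k(x/\e)$, where $\mathsf k=\varphi*G-G$. Since $\varphi$ is even with integral one,
\begin{equation}\label{kdecay}
|x|^j|\nabla^j\mathsf k(x)|\lesssim\ln(1+|x|^{-2}),\qquad j\ge0 .
\end{equation}
For a unit vector $\tau$, direct integration gives
\[
\lim_{R\to\infty}\int_{-R}^R\big(G(x+y\tau)-G(y\tau)\big)\,dy=-\tfrac12|x\cdot\tau^\perp|\,\tau\otimes\tau .
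\]
Averaging against $\varphi$, we obtain
\begin{equation}\label{line}
\int_\R\mathsf k(ya)\,dy=-\frac{\tilde m_1(\tau)}{2|a|}\,\tau\otimes\tau,\qquad\tau=a/|a| .
\end{equation}

We shall use Meyer's multiplier estimate \cite{Mey}, which follows at once from Bernstein's inequality. On a torus, suppose that $f_j$ has frequencies $O(2^j)$ and that $\|\nabla^lM_j\|_{L^\infty}\le\Gamma2^{lj}$ for $l\le n$. Then the $i$-th dyadic block of $\sum_jM_jf_j$ has $L^2$-norm at most
\begin{equation}\label{meyer}
C\Gamma\sum_j\min\{1,2^{n(j-i)}\}\|f_j\|_{L^2}.
\end{equation}

\subsection{Fourier majorants}

Let $d_h=2\sin(h/2)$, and let $A_Y(s,h)=[Y]_h/d_h$ on $\T_*=\T\times(\R/4\pi\mathbb Z)$. If $Y=e^{iks}$, then $A_Y$ is a sum of $|k|$ exponentials $e^{i(ks+\xi h)}$ with $|\xi|<|k|$ and unimodular coefficients. Consequently $\|A_Y\|_{H^\rho(\T_*)}\approx\|Y\|_{\dot H^{\rho+1/2}}$. For $f$ on $\T_*$, put $f^\sharp(m)=\sum_\xi|\hat f(m,\xi)|$. Then $(f_1f_2)^\sharp\le f_1^\sharp*f_2^\sharp$ and $A_Y^\sharp(m)=|m||\hat Y_m|$.

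For $Y\in\cC$, the values of $A_Y$ lie in a fixed compact annulus $\mathcal O\subset\R^2\setminus\{0\}$. With $A_j=A_{\Delta_jY}$ we have $\sum_j\|A_j\|_{L^\infty}\lesssim1$. For smooth $f$, telescoping gives
\[
f(A_Y)=f(0)+\sum_jM_jA_j,\qquad M_j=\int_0^1\nabla f\Big(\sum_{l<j}A_l+\theta A_j\Big)d\theta .
\]
By \eqref{meyer}, the $i$-th dyadic block $f_i$ of $f(A_Y)$ satisfies
\begin{equation}\label{comp}
\|f_i\|_{L^2(\T_*)}\lesssim\|f\|_{C^{n+1}}\sum_j\min\{1,2^{n(j-i)}\}\,2^{j/2}\|\Delta_jY\| .
\end{equation}

The next lemma separates variables by a Fourier expansion in the divided difference, as in \cite{CDM}.

\begin{lemma}\label{lem:maj}
Fix an integer $N\ge2$. To each $Y\in\cC$ one can associate even sequences $b_\nu\ge0$, $0\le\nu\le1$, independent of $\e$, with the following properties, where $b=b_0$.
\begin{enumerate}
\item For $0\le q\le N$, and for locally Lipschitz $\mu>0$ with $\frac12\le k\mu'(k)/\mu(k)\le N$,
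\begin{equation}\label{bbounds}
\|\la m\ra^qb\|_{\ell^1}\lesssim\|Y\|_{\dot B^{3/2+q}},\qquad\|\mu(\la m\ra)b_\nu\|_{\ell^2}\lesssim\|\mu(|D|)|D|^\nu Y'\| .
\end{equation}
\item Suppose that the Fourier coefficients in $h\in\R/4\pi\mathbb Z$ of $H(h,a)$ obey $|\partial_a^\beta\hat H(\xi,a)|\le C_\beta\Gamma\la\xi\ra^\nu$ near $\mathcal O$, for all $\beta$. Let $I(s)=\int H(h,A_Y(s,h))f(s,h)\,dh$. If $\nu=0$, then $|\hat I|\lesssim\Gamma\,b*f^\sharp$. If $f=F(s+h)$, then
\[
|\hat I_k|\lesssim\Gamma\sum_l\big(\la l\ra^\nu b(k-l)+b_\nu(k-l)\big)|\hat F_l| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take $n=N+3$ and
\[
b_\nu(m)=\int_{\R^2}\la\eta\ra^{-n-4}\sum_\xi\la\xi\ra^\nu\big|\widehat{e^{i\eta\cdot A_Y}}(m,\xi)\big|\,d\eta .
\]
Apply \eqref{comp} to $f(a)=e^{i\eta\cdot a}$, for which $\|f\|_{C^{n+1}}\lesssim\la\eta\ra^{n+1}$. By Cauchy--Schwarz in $\xi$, the $i$-th block contributes to $b_\nu$ a sequence supported in $|m|\lesssim2^i$, of $\ell^2$-norm at most
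\[
C2^{i(\nu+1/2)}\sum_j\min\{1,2^{n(j-i)}\}2^{j/2}\|\Delta_jY\| .
\]
Its $\ell^1$-norm is at most $C2^{i/2}$ times larger. Summing the resulting geometric series gives \eqref{bbounds}.

For the second part, cut off $H$ in $a$ and write $H(h,a)=\int H_\eta(h)e^{i\eta\cdot a}d\eta$ on $\mathcal O$. Then $|\hat H_\eta(\xi)|\lesssim\Gamma\la\xi\ra^\nu\la\eta\ra^{-n-4}$. Both claims follow by expanding $e^{i\eta\cdot A_Y}f$ in a Fourier series and using $\la\xi+l\ra^\nu\lesssim\la\xi\ra^\nu+\la l\ra^\nu$.
\end{proof}

The sequence $b+b*|\widehat{Y'}|$ also satisfies \eqref{bbounds}, and from now on we call it $b$. We write $\hat S_Y(k,l)$ and $\hat E_Y(k,l)$ for the matrix elements in the Fourier basis.

\begin{proposition}\label{prop:static}
Let $Y\in\cC$ and $1\le q\le p$. Then
\begin{gather}
\Big\|\int_\T\nabla K([Y]_h)F(s+h)\,dh\Big\|_{L^\infty}\lesssim\|F\|_\cA,\label{gradK}\\
\max\{|k|,|l|\}\,\big(|\hat S_Y(k,l)|+|\hat E_Y(k,l)|\big)\lesssim b(k-l),\label{Smat}\\
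|\hat E_Y(k,l)|\lesssim\e^q\big(\la l\ra^{q-1}b(k-l)+b_{q-1}(k-l)\big).\label{Emat}
\end{gather}
\end{proposition}

\begin{proof}
The kernels
\begin{equation}\label{CZ}
H=\nabla K(d_ha)\qquad\text{and}\qquad H=d_h\nabla^2K(d_ha)
\end{equation}
are odd about $h=0$ and $h=2\pi$, and they obey $|\partial_h^j\partial_a^\beta H|\lesssim|d_h|^{-1-j}$ for $j=0,1$. Their Fourier coefficients are therefore bounded uniformly in $\e$, so Lemma \ref{lem:maj} applies with $\nu=0$ and $\Gamma=1$. This gives \eqref{gradK}. Since
\begin{equation}\label{dS}
(S_YF)'(s)=-\int_\T(Y'(s)\cdot\nabla)K([Y]_h)\,F(s+h)\,dh,
\end{equation}
it also gives $|k||\hat S_Y(k,l)|\lesssim b(k-l)$. By symmetry, $|k|$ may be replaced by $|l|$. Letting $\e\to0$ yields the same bound for $S_Y^0$, and \eqref{Smat} follows.

For \eqref{Emat}, take $H=\mathsf k(d_ha/\e)$, which is even and $2\pi$-periodic in $h$. By \eqref{kdecay}, $|\partial_a^\beta\hat H|\lesssim\e$. If $p=2$, write
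\[
\int_{-\pi}^\pi H\cos(\xi h)\,dh=\int_{-\pi}^\pi H\,\big(\cos(\xi h)-\cos(h/2)\big)\,dh+\int_{-2}^2\mathsf k(ya/\e)\,dy .
\]
The first term is $O(\e^2\la\xi\ra)$, because $|H|\lesssim\e^2/h^2$. The second is $O(\e^2)$ by \eqref{kdecay} and \eqref{line}. The same holds after differentiating in $a$. Thus $|\partial_a^\beta\hat H|\lesssim\e^q\la\xi\ra^{q-1}$, and Lemma \ref{lem:maj} applies.
\end{proof}

\begin{lemma}\label{lem:lip}
Let $X\in\cC$ and $Y=X+Z$, where $Z=Z_1+Z_2\in H^1$. Assume that $X+\theta Z_1\in\cC$ for $0\le\theta\le1$, and that $\|Z_2\|_{L^\infty}\le\e$. Then $\|(S_Y-S_X)F\|_{H^1}\lesssim\|Z'\|\,\|F\|_\cA$.
\end{lemma}

\begin{proof}
The $L^2$-bound follows from \eqref{near} and $\|[Z]_h\|\le|h|\|Z'\|$. By \eqref{dS}, the derivative of $(S_X-S_Y)F$ is
\[
\int_\T(Z'(s)\cdot\nabla)K([Y]_h)F(s+h)\,dh+\int_0^1\!\!\int_\T\nabla^2K([X+\theta Z]_h)\big[[Z]_h,X'(s)\big]F(s+h)\,dh\,d\theta .
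\]
Replace $Z$ by $Z_1$ in the arguments of $\nabla K$ and $\nabla^2K$. By \eqref{near}, the $L^2$-norm of the error is at most $C\|Z'\|\|F\|_{L^\infty}\int\e(|h|+\e)^{-2}dh$. Now bound the first term by \eqref{gradK}. For the second, use Lemma \ref{lem:maj} with the second kernel in \eqref{CZ} and $f=A_Z(s,h)F(s+h)$, for which $\|f^\sharp\|_{\ell^2}\lesssim\|Z'\|\|F\|_\cA$.
\end{proof}

\subsection{The un-regularized problem}

We have $G(d_hA)=-\frac1{4\pi}\ln|d_h|\,Id+G(A)$. Hence $S_Y^0=\frac14|D|^{-1}+N_Y$ on functions of mean zero, where $N_Y$ has the kernel $G(A_Y(s,s'-s))$. In particular $g_Y=N_YY''$. Extend $G|_{\mathcal O}$ to a smooth compactly supported function $\tilde G$. Estimate \eqref{comp} and the Hilbert--Schmidt bound give, for $Y\in\cC$ and $\rho,\nu\ge0$,
\begin{equation}\label{N}
\|N_YF\|_{H^\rho}\lesssim\|Y\|_{\dot H^{\rho+\nu+1/2}}\|F\|_{H^{-\nu}},\qquad\|N_YF\|_{\dot B^{3/2}}\lesssim\|Y\|_{\dot B^2}\|F\| .
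\end{equation}

\begin{lemma}\label{lem:g}
If $X,Y\in\cC$ are bounded in $\dot H^r$ with $r\ge2$, then $\|g_Y-g_X\|_{H^{\gamma-1/2}}\lesssim\|Y-X\|_{\dot H^\gamma}$ for $\frac12\le\gamma\le r$.
\end{lemma}

\begin{proof}
Let $Z=Y-X$. Bound $N_YZ''$ by \eqref{N} with $\nu=\max\{2-\gamma,0\}$. The kernel of $N_Y-N_X$ is $A_Z\cdot\int_0^1\nabla\tilde G(A_X+\theta A_Z)\,d\theta$. The last factor is bounded in $H^{r-1/2}(\T_*)$. As $r-\frac12>1$, multiplication by it is bounded on $H^{\gamma-1/2}(\T_*)$. This controls $(N_Y-N_X)X''$.
\end{proof}

\begin{lemma}\label{lem:X}
A solution $X$ of regularity $r\ge\frac32$ satisfies
\[
\int_0^T\big(\|X\|^2_{\dot H^{r+1/2}}+\|X\|_{\dot B^{5/2}}\big)\,dt\lesssim1,\qquad\int_0^T\|\Delta_jX\|\,dt\le\epsilon_j2^{-(r+1)j},
\]
where $\epsilon_j\lesssim1$ and $\epsilon_j\to0$. If $r>\frac32$ and $X_0$ is smooth, then $X\in C_TH^\rho$ for every $\rho$.
\end{lemma}

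\begin{proof}
Let $r>\frac32$ and $\delta_0=\min\{r-\frac32,\frac12\}$. Taking $\nu=\frac12-\delta_0$ in \eqref{N}, we get
\begin{equation}\label{gain}
\|g_X\|_{H^{\rho-1+\delta_0}}\lesssim\|X\|_{\dot H^\rho},\qquad\rho\ge r .
\end{equation}
By the linear theory for $\partial_t-\cL$, the property $X\in L^2_TH^\rho$ then implies $X\in L^2_TH^{\min\{\rho+\delta_0,r+1/2\}}$. Iteration gives $X\in L_T^2H^{r+1/2}$. For smooth data, $X\in C_TH^\rho$ likewise implies $X\in C_TH^{\rho+\delta_0/2}$.

Thus $X\in L^2_T(H^{r+1/2}\cap B^2)$ for all $r\ge\frac32$, and \eqref{N} gives $g_X\in L^1_T(H^r\cap B^{3/2})$. The remaining claims follow from Duhamel's formula, which yields
\[
2^j\int_0^T\|\Delta_jX\|\,dt\lesssim\|\Delta_jX_0\|+\int_0^T\|\Delta_jg_X\|\,dt .\qedhere
\]
\end{proof}

\subsection{The dissipation}

Let $f$ be a compactly supported vector distribution that annihilates constants. Put $u_f=G*\delta_\e*f$ and $\cD(f)=\|\nabla u_f\|_{L^2(\R^2)}$. For divergence-free $\psi$ with $\nabla\psi\in L^2$, the Stokes equation gives
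\begin{equation}\label{test}
\la f,\delta_\e*\psi\ra=\int_{\R^2}\nabla u_f:\nabla\psi\,dx .
\end{equation}
Since $K*f=\delta_\e*u_f$, it follows that, for $j\ge1$,
\begin{equation}\label{D}
\la f,K*f\ra=\cD(f)^2,\quad|\la f_1,K*f_2\ra|\le\cD(f_1)\cD(f_2),\quad\|\nabla^jK*f\|_{L^\infty}\lesssim\e^{-j}\cD(f).
\end{equation}
A \emph{multipole of order $i\ge1$ at $x_0$} is a distribution $\psi\mapsto\e^{i-1}\mathsf T:\nabla^i\psi(x_0)$, where $\mathsf T$ is a tensor with $|\mathsf T|\le1$. By scaling, it has $\cD\lesssim\e^{-1}$. For $F\in H^{-1}(\T)$ of mean zero, set
\[
\cD_U(F)=\cD(U_\#F)=\la F,S_UF\ra^{1/2},\qquad\cD_U^+(F)=\cD_U(F)+\|U\|_{\dot B^{5/2}}^{1/2}\|F\|_{\dot H^{-1}} .
\]
Fix a smooth even cutoff $0\le\chi\le1$ that is supported in $[-1,1]$ and equals $1$ on $[-\frac12,\frac12]$.

\begin{lemma}\label{lem:coer}
Let $U\in\cC\cap B^{5/2}$. If $\mathsf a(D)$ is convolution with a kernel $\check{\mathsf a}$ on $\R$, then
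\begin{equation}\label{transl}
\cD_U^+(\mathsf a(D)F)\lesssim\cD_U^+(F)\int_\R|\check{\mathsf a}(h)|\,(1+|h|/\e)^{1/2}\,dh .
\end{equation}
There is $c_1=c_1(\phi,\lambda,M)\in(0,1]$ such that the operator $P=\chi(\e D/c_1)$ satisfies
\begin{equation}\label{coer}
\|PF\|_{\dot H^{-1/2}}\lesssim\cD_U^+(F).
\end{equation}
\end{lemma}

\begin{proof}
Write $F=f'$ with $f$ of mean zero. Then $\cD_U(F)^2$ is the quadratic form in $f$ with kernel $\partial_s\partial_{s'}[K(U(s)-U(s'))]$. Translating $F$ by $h$ amounts to translating $U$ by $-h$. The $h$-derivative of the translated kernel is $O(\|U''\|_{L^\infty}(|s-s'|+\e)^{-2})$. By Schur's test,
\[
\cD_U(F(\cdot+h))^2\le\cD_U(F)^2+C|h|\e^{-1}\|U''\|_{L^\infty}\|f\|^2,
\]
and Minkowski's inequality gives \eqref{transl}.

For $F_1=PF$ we have
\[
\cD_U(F_1)^2=\tfrac14\|F_1\|_{\dot H^{-1/2}}^2+\la F_1,E_UF_1\ra+\la F_1,N_UF_1\ra .
\]
By \eqref{Emat}, the second term is at most $C\e\|F_1\|^2\le Cc_1\|F_1\|^2_{\dot H^{-1/2}}$ in absolute value, and it is absorbed for small $c_1$. By \eqref{N}, the third is at most $C\|U''\|\|F_1\|_{\dot H^{-1/2}}\|F_1\|_{\dot H^{-1}}$. Since $\|U''\|^2\lesssim\|U\|_{\dot B^{5/2}}$, we get $\|F_1\|_{\dot H^{-1/2}}\lesssim\cD_U^+(F_1)$. Now apply \eqref{transl}.
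\end{proof}

\section{Singular Limit and Dynamic Error Estimates}\label{sec:dyn}

Let $X$ be a solution of regularity $r\ge\frac32$. Let $Y$ be any solution of \eqref{reg}, possibly with a different datum. Set
\[
Z=Y-X,\qquad\bY=PY,\qquad w=Y-\bY .
\]
We work on time intervals on which
\begin{equation}\label{boot}
\|Z'\|\le c_2\e^{1/2}.
\end{equation}
By Bernstein's inequality, $\|PZ\|_{\dot B^{3/2}}+\e^{-1}\|(1-P)Z\|_\cA\lesssim c_2$. Moreover $(1-P)X\to0$ in $C_TB^{3/2}$, at a rate controlled by $\|X\|_{C_T\dot H^r}$ if $r>\frac32$. Thus, fixing $c_2$ small and taking $\e$ small, we have
\begin{equation}\label{geom}
\bY\in\cC,\qquad X+\theta PZ\in\cC\ \ (0\le\theta\le1),\qquad\|(1-P)Z\|_\cA+\|w\|_\cA\le\e .
\end{equation}
We will also use $\|w\|\lesssim\e\|w'\|$ and $\|\partial_s^n\bY\|_{L^\infty}\lesssim\e^{1-n}$ for $n\ge1$.

\subsection{The $H^1$-estimate and the proof of Theorem \ref{thm:rough}}

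Let $R=E_XX''$. Then
\begin{equation}\label{Zeq}
\partial_tZ=S_YZ''+(S_Y-S_X)X''+R .
\end{equation}
By \eqref{Smat} and Lemma \ref{lem:X}, $\partial_tZ\in L^2_T\dot H^1$, so we may pair \eqref{Zeq} with $-Z''$. Lemma \ref{lem:lip}, with $Z_1=PZ$, gives
\begin{equation}\label{H1}
\frac12\frac d{dt}\|Z'\|^2+\cD_Y(Z'')^2\le C\|X\|_{\dot B^{5/2}}\|Z'\|^2+\la Z',R'\ra .
\end{equation}
By Gronwall's inequality and Lemma \ref{lem:X}, as long as \eqref{boot} holds,
\begin{equation}\label{stab}
\|Z'(t)\|+\Big(\int_0^t\cD_Y(Z'')^2\Big)^{1/2}\lesssim\|Z'(0)\|+\int_0^T\|R'\|\,dt .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:rough}]
Take $Y=X^\e$. Let $b$ be the majorant associated with $X$, and let $\mathsf m(k)=\min\{\e|k|,1\}$. By \eqref{Smat} and \eqref{Emat}, $|k||\hat R_k|\lesssim\mathsf m(k)(b*|\widehat{X''}|)(k)$. Since $\mathsf m$ is subadditive,
\begin{equation}\label{R}
\|R'\|\lesssim\|\mathsf m(D)X''\|+\|\mathsf m b\|_{\ell^2}\|X''\|_\cA .
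\end{equation}
By Lemma \ref{lem:X}, the time integral of the first term is at most $C\sum_j\mathsf m(2^j)2^{(1-r)j}\epsilon_j$. By \eqref{bbounds},
\[
\|\mathsf mb\|_{\ell^2}\lesssim\min\{\e^{r-1}\|X\|_{\dot H^r},\ \e\|X''\|\}.
\]
Since $r<2$, we conclude that $\int_0^T\|R'\|\,dt\lesssim\e^{r-1}$, and by dominated convergence this integral is $o(\e^{r-1})$. As $r\ge\frac32$, estimate \eqref{stab} strictly improves \eqref{boot} for small $\e$. Hence both hold on $[0,T]$.

It remains to bound the mean of $Z$. For a constant vector $e$, we have $\|(S_Ye)'\|\lesssim|e|$ by \eqref{Smat} for $X$ and Lemma \ref{lem:lip}. By the symmetry of $S_Y$, the mean of $S_YZ''$ is therefore $O(\|Z'\|)$. Then \eqref{Zeq} gives $|\frac d{dt}\int_\T Z\,ds|\lesssim\|X\|_{\dot B^{5/2}}\|Z'\|+\e\|X''\|$, which completes the proof.
\end{proof}

The higher-order estimates are governed by the quantities
\[
y=\e^{-1}\|Z'\|,\qquad z=\e^{-1}\cD_Y(Z''),\qquad\Lambda=\|X\|_{\dot B^{5/2}}+y^2+z .
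\]

\begin{lemma}\label{lem:control}
Under \eqref{boot},
\begin{gather}
\|\bY\|_{\dot B^{5/2}}+\e^{-2}\|w'\|^2\lesssim\Lambda,\qquad\e^{-1}\|PZ\|_{\dot H^{3/2}}\lesssim z+\Lambda^{1/2}y,\label{control}\\
|\nabla^jv(x)|\lesssim\e^{1-j}\Lambda\qquad\text{if }j\ge1\text{ and }\operatorname{dist}(x,\bY(\T))\le2\e .\label{vbound}
\end{gather}
\end{lemma}

\begin{proof}
First, $\e^{-1}\|w'\|\lesssim y+\|X''\|\lesssim\Lambda^{1/2}$. Next, for $f\in L^2(\T)$, integration by parts gives
\begin{equation}\label{dipole}
\la Y_\#f'-\bY_\#f',\psi\ra=-\int_\T f\cdot\nabla\psi(Y)w'\,ds-\int_0^1\!\!\int_\T f\cdot\nabla^2\psi(\bY+\theta w)[w,\bY']\,ds\,d\theta .
\end{equation}
This is a superposition of multipoles of orders $1$ and $2$, located within $\e$ of $\bY(\T)$, with total mass $O(\|f\|\|w'\|)$. Taking $f=Z'$, we get $\e^{-1}\cD_{\bY}(Z'')\lesssim z+\Lambda^{1/2}y$. By \eqref{coer},
\[
\e^{-1}\|PZ\|_{\dot H^{3/2}}\lesssim z+\Lambda^{1/2}y+\|\bY\|_{\dot B^{5/2}}^{1/2}\,y .
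\]
On the other hand, $\|\bY\|_{\dot B^{5/2}}\lesssim\|X\|_{\dot B^{5/2}}+\e^{-1}\|PZ\|_{\dot H^{3/2}}$. Young's inequality now gives \eqref{control}.

Write $v=K*Y_\#Z''+K*Y_\#X''$. By \eqref{D}, the $j$-th derivatives of the first part are $O(\e^{1-j}z)$. For the second part, let $|x-\bY(s)|\le2\e$, so that $Y(s+h)-x$ lies within $3\e$ of $[\bY]_h$. For $j\ge2$, \eqref{near} gives the bound $C\e^{1-j}\|X''\|_{L^\infty}$. For $j=1$, \eqref{near} and \eqref{gradK} give $C\|X''\|_\cA$.
\end{proof}

\begin{lemma}\label{lem:end}
If $r\ge2$ and $Y=X^\e$, then for small $\e$ condition \eqref{boot} holds on $[0,T]$, and
\[
\sup_{[0,T]}y^2+\int_0^T(z^2+\Lambda)\,dt\lesssim1 .
\]
\end{lemma}

\begin{proof}
The proof of Theorem \ref{thm:rough}, with $r=7/4$, gives \eqref{boot}. We now estimate
\[
|\la Z',R'\ra|\le\|PZ\|_{\dot H^{3/2}}\|R\|_{H^{1/2}}+\|Z'\|\,\|(1-P)R'\| .
\]
By \eqref{Emat} and \eqref{bbounds}, $\|R\|_{H^{1/2}}\lesssim\e\|X\|_{\dot H^{5/2}}$, since $H^1$ multiplies $H^{1/2}$. In the convolution $b*|\widehat{X''}|$ at a frequency $|k|\ge c_1/(2\e)$, one of the two factors has frequency at least $c_1/(4\e)$. Hence \eqref{Smat} and Lemma \ref{lem:X} give
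\[
\int_0^T\|(1-P)R'\|\,dt\lesssim\sum_{2^j\gtrsim1/\e}2^{-j}+\e\int_0^T\|X''\|\,\|X''\|_\cA\,dt\lesssim\e .
\]
By \eqref{control}, $\e^{-1}\|PZ\|_{\dot H^{3/2}}\lesssim z+y^2+\|X\|_{\dot B^{5/2}}^{1/2}y$. Inserting these bounds in \eqref{H1} and using Young's inequality,
\[
\frac d{dt}y^2+z^2\lesssim\|X\|_{\dot B^{5/2}}\,y^2+\|X\|_{\dot H^{5/2}}^2+\e^{-1}\|(1-P)R'\|\,y .
\]
Gronwall's inequality and Lemma \ref{lem:X} finish the proof.
\end{proof}

\subsection{The weighted energy estimate}

For a positive $\omega\in C^2(0,\infty)$, put $\tw(k)=\omega(k)/k$. We call $\omega$ \emph{admissible}, with an integer parameter $N\ge2$, if
\begin{gather*}
\tfrac12\omega\le k\omega'\le N\omega\quad\text{and}\quad k^2|\omega''|\le N^2\omega\qquad\text{for all }k,\\
k\omega'\ge2\omega\quad\text{for }k\le1/\e,\qquad\qquad\tw(k)\ge N^{-1}\tw(1/\e)\quad\text{for }k\ge1/\e .
\end{gather*}
Extend $\omega$ and $\tw$ evenly, with value $0$ at $k=0$, and let $\|Y\|_\omega=\|\omega(D)Y\|$. The possibility that $\tw$ is not monotone will be used in Section \ref{sec:fail}.

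\begin{proposition}\label{prop:weight}
Let $\omega$ be admissible, and suppose that $Y_0\in H^\beta$ and $\omega(k)=O(k^\beta)$ as $k\to\infty$, for some $\beta\ge2$. Under \eqref{boot},
\[
\frac d{dt}\|Y\|_\omega^2+\cD_{\bY}\big(\tw(D)Y''\big)^2\le C\Lambda\|Y\|_\omega^2,
\]
where $C$ depends on $\omega$ only through $N$.
\end{proposition}

\begin{proof}
Let $F=\tw(D)Y''$, so that $\|F\|_{\dot H^{-1}}=\|Y\|_\omega$. With $f=Y_\#Y''-\bY_\#Y''$, equation \eqref{reg} reads
\[
\partial_tY=S_{\bY}Y''+\big(v(Y)-v(\bY)\big)+(K*f)(\bY).
\]
Therefore $\frac12\frac d{dt}\|Y\|_\omega^2+\cD_{\bY}(F)^2=-I_1-I_2-I_3$, where
\[
I_1=\la F,[\tw(D),S_{\bY}]Y''\ra,\quad I_2=\big\la F,\tw(D)\big(v(Y)-v(\bY)\big)\big\ra,\quad I_3=\big\la F,\tw(D)[(K*f)(\bY)]\big\ra .
\]

\step{1}{The commutator}
Let $b$ be the majorant of $\bY$. By \eqref{Smat}, the $k$-th Fourier coefficient of the derivative of $[\tw(D),S_{\bY}]Y''$ is at most
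\[
C\sum_{l\neq0}c(k,l)\,b(k-l)\,|\hat Y_l|,\qquad c(k,l)=\frac{|k|\,l^2\,|\tw(k)-\tw(l)|}{\max\{|k|,|l|\}} .
\]
Put $m=k-l$. We claim that
\[
c(k,l)\lesssim|m|\,\omega(l)+\mathbf 1_{\{|k|>2|l|\}}\,l^2\,\tw(m).
\]
For $|l|/2\le|k|\le2|l|$, this is the mean value theorem. For $|k|<|l|/2$, use $c\le|l|(\omega(k)+\omega(l))$ and the monotonicity of $\omega$. For $|k|>2|l|$, use $|m|\approx|k|$ and $|m|\ge|l|$.

By \eqref{bbounds} and \eqref{control}, the first term contributes at most $C\||m|b\|_{\ell^1}\|Y\|_\omega\lesssim\Lambda\|Y\|_\omega$ to the $\ell^2$-norm in $k$. In the second term, split $Y=\bY+w$.

The part $\bY$ contributes at most $C\|\tw b\|_{\ell^2}\|\bY''\|_\cA$. Let $\mu=\tw$ on $(0,1/\e]$, and $\mu(k)=\tw(1/\e)(\e k)^N$ for larger $k$. Then $\tw\le\mu$, and \eqref{bbounds} gives $\|\tw b\|_{\ell^2}\lesssim\|\mu(|D|)\bY'\|=\|\bY\|_\omega$.

For the part $w$ we have $|m|\ge|l|\gtrsim1/\e$, so $l^2\tw(m)\lesssim\omega(l)\e^{N-1}|m|^N$. Also
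\[
\e^{N-1}\||m|^Nb\|_{\ell^1}\lesssim\e^{N-1}\|\bY\|_{\dot B^{3/2+N}}\lesssim\Lambda .
\]
Altogether, $|I_1|\lesssim\Lambda\|Y\|_\omega^2$.

\step{2}{Transport of the high frequencies}
Telescoping gives
\[
v(Y)-v(\bY)=\sum_{2^j\gtrsim1/\e}M_j\Delta_jw,\qquad M_j=\int_0^1\nabla v\Big(\bY+\sum_{l<j}\Delta_lw+\theta\Delta_jw\Big)d\theta .
\]
By \eqref{geom}, the argument of $\nabla v$ stays within $\e$ of $\bY$, and its $n$-th derivative is $O(\e2^{nj})$ for $n\ge1$. So \eqref{vbound} gives $\|\partial_s^nM_j\|_{L^\infty}\lesssim\Lambda2^{nj}$. Apply \eqref{meyer} with $n=N+1$. Since
\[
\min\{1,2^{n(j-i)}\}\,\omega(2^i)/\omega(2^j)\le2^{-|i-j|/2},
\]
we obtain $\|v(Y)-v(\bY)\|_\omega\lesssim\Lambda\|w\|_\omega$. Hence $|I_2|\lesssim\Lambda\|Y\|_\omega^2$.

\step{3}{The stress of the high frequencies}
Let $f_0$ be a multipole of order $1$ or $2$ located within $\e$ of a point $\bY(s_0)$, and let $V=K*f_0$. We claim that, for $n\ge0$ and all $F_1$ of mean zero,
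\begin{equation}\label{claim}
\big|\big\la F_1,(\e\partial_s)^n[V(\bY)]\big\ra\big|\lesssim\e^{-1}\cD^+_{\bY}(F_1).
\end{equation}
Put $V_n=(\e\bY'(s_0)\cdot\nabla)^nV$. Up to a bounded factor, $V_n$ is the velocity field of another multipole. Thus \eqref{D} gives $|\la F_1,V_n(\bY)\ra|\lesssim\e^{-1}\cD_{\bY}(F_1)$.

By the chain rule, the $s$-derivative of $(\e\partial_s)^n[V(\bY)]-V_n(\bY)$ is the sum of
\[
\e^n\nabla^{n+1}V(\bY)\big[\bY',(\bY')^{\otimes n}-\bY'(s_0)^{\otimes n}\big]
\]
and of terms $\e^n\nabla^mV(\bY)[\bY^{(n_1)},\dots,\bY^{(n_m)}]$ with $m\le n$ and $\sum n_i=n+1$. In each of the latter some $n_i\ge2$, so the product of the derivatives of $\bY$ is $O(\e^{m-n}\|\bY''\|_{L^\infty})$. With $h=s-s_0$, \eqref{near} gives $|\nabla^mV(\bY(s))|\lesssim(|h|+\e)^{-m-1}$. Every term is therefore $O(\|\bY''\|_{L^\infty}(|h|+\e)^{-1})$. Since $\|\bY''\|_{L^\infty}\lesssim\min\{\e^{-1},\|\bY\|_{\dot B^{5/2}}\}$, their $L^2$-norms are $O(\e^{-1}\|\bY\|_{\dot B^{5/2}}^{1/2})$. This proves \eqref{claim}.

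The force $f$ is a superposition of such multipoles. Indeed, write $Y''=w''+\bY''$. The first part is covered by \eqref{dipole}, and the second acts by $\psi\mapsto\int_0^1\!\int_\T\bY''\cdot\nabla\psi(\bY+\theta w)w\,ds\,d\theta$. By \eqref{control}, the total mass is at most
\[
C\big(\|w'\|^2+\|\bY''\|\,\|w\|\big)\lesssim\e\Lambda^{1/2}\|w'\| .
\]
Factor $\tw(D)=\tw(1/\e)\,\mathsf a(D)\,(1+(\e D)^{2N})$. By admissibility,
\[
|(k\partial_k)^i\mathsf a(k)|\lesssim\min\{\e|k|,(\e|k|)^{-1}\},\qquad i\le2 .
\]
So the dyadic piece of $\mathsf a$ at $\e|k|\approx2^j$, $j\in\mathbb Z$, contributes $O(2^{-|j|/2})$ to the integral in \eqref{transl}, and that integral is bounded. Applying \eqref{claim} with $F_1=\mathsf a(D)F$ and $n=0,2N$, we find
\[
|I_3|\lesssim\tw(1/\e)\|w'\|\,\Lambda^{1/2}\cD^+_{\bY}(F)\lesssim\Lambda^{1/2}\|Y\|_\omega\big(\cD_{\bY}(F)+\Lambda^{1/2}\|Y\|_\omega\big).
\]
The last step uses the lower bound on $\tw$ at frequencies $\gtrsim1/\e$. Young's inequality completes the proof.
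\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Let $Y=X^\e$.

\step{1}{Uniform bounds and strong convergence}
By Lemma \ref{lem:end}, $\int_0^T\Lambda\,dt\lesssim1$. Proposition \ref{prop:weight} with $\omega=k^r$, followed by \eqref{coer}, gives
\begin{equation}\label{unif}
\|Y\|^2_{C_T\dot H^r}+\int_0^T\|\bY\|^2_{\dot H^{r+1/2}}\,dt\lesssim1 .
\end{equation}
In particular, $\|Z'\|_{L^\infty}\lesssim\|Z\|_{\dot B^{3/2}}\lesssim\|Z'\|^{1/2}\|Z''\|^{1/2}\lesssim\e^{1/2}$. This proves the first assertion, and shows that $Y\in\cC$ for small $\e$.

The weights $\omega_L(k)=k^{r+2}/(k^2+L^2)$ are admissible with $N$ independent of $L$. Hence $\sup_t\|Y\|_{\omega_L}\lesssim\|X_0\|_{\omega_L}$, which tends to $0$ as $L\to\infty$. The $H^r$-tails of $Y$ are thus small uniformly in $t$ and $\e$. Together with the convergence in $C_TH^1$, this gives strong convergence in $C_TH^r$.

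\step{2}{The regularization error at low frequencies}
Set $q=\min\{p,r-\frac12\}$ and $\gamma_0=r-q\ge\frac12$. Let $\Pi$ be the sharp projection onto $|k|\le c_1/(4\e)$, and let $b,b_{q-1}$ be the majorants of $Y$. By \eqref{bbounds} and \eqref{unif}, they are the Fourier coefficients of functions bounded in $H^{r-1}$ and $H^{r-q}$ respectively. We have the product embeddings
\[
H^{r-1}\cdot H^{r-q-1/2}\subset H^{r-q-1/2},\qquad H^{r-q}\cdot H^{r-3/2}\subset H^{r-q-1/2}.
\]
Hence \eqref{Emat} yields $\|E_Y\bY''\|_{H^{\gamma_0-1/2}}\lesssim\e^q\|\bY\|_{\dot H^{r+1/2}}$.

The function $w$ has only frequencies $|l|\ge c_1/(2\e)$. So for $|k|\le c_1/(4\e)$, \eqref{Smat} gives
\[
|\widehat{E_Yw''}(k)|\lesssim\|\mathbf 1_{\{|m|\ge c_1/(4\e)\}}b\|_{\ell^2}\,\|w'\|\lesssim\e^{2r-2}.
\]
Therefore $\|\Pi E_Yw''\|_{H^{\gamma_0-1/2}}\lesssim\e^{2r-2-\gamma_0}\le\e^q$, because $r\ge2$. By \eqref{unif},
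\begin{equation}\label{Elow}
\|\Pi E_YY''\|_{L^2_TH^{\gamma_0-1/2}}\lesssim\e^q .
\end{equation}

\step{3}{Error estimates}
As in \cite{Tong}, we write
\begin{equation}\label{Zeq2}
\partial_tZ=\cL Z+(g_Y-g_X)+E_YY'' .
\end{equation}
By \eqref{unif}, $\|(1-\Pi)Z\|_{H^{\gamma_0}}\lesssim\e^q$. The energy estimate for $\Pi Z$ and Lemma \ref{lem:g} then give
\[
\frac d{dt}\|\Pi Z\|^2_{H^{\gamma_0}}\lesssim\|\Pi Z\|^2_{H^{\gamma_0}}+\e^{2q}+\|\Pi E_YY''\|^2_{H^{\gamma_0-1/2}} .
\]
By \eqref{Elow}, $\|Z\|_{C_TH^{\gamma_0}}\lesssim\e^q$. For $\gamma\ge\gamma_0$, interpolation with \eqref{unif} gives the rate $\e^{r-\gamma}$. If $\frac12\le\gamma<\gamma_0$, then $q=p$ and the bound $\e^p$ is immediate. This proves \eqref{rate}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:opt}}

\begin{proof}
Let $Y=X^\e$. For the first part, put $r_0=\min\{r,2\}$ and $\delta=(r_0-\frac32)/2$. We have $\int_0^\e\|\Delta_jX\|\,dt\lesssim2^{-rj}\min\{\e,2^{-j}\}$ by Lemma \ref{lem:X}. The proof of Theorem \ref{thm:rough} and Lemma \ref{lem:end} give $\sup y^2+\int_0^Tz^2\lesssim\e^{2(r_0-2)}$. Hence $\int_0^\e\Lambda\,dt\lesssim\e^\delta$. The hypothesis also implies $\|w\|\lesssim\e^r+\e^\gamma\|Z\|_{H^\gamma}\lesssim\e^r$.

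Let $Q$ project onto frequencies above $k_\e=\e^{-1-\delta'}$, where $\delta'>0$. By \eqref{vbound},
\[
\|v(Y)-v(\bY)\|\lesssim\Lambda\e^r,\qquad\|Q[v(\bY)]\|\lesssim\Lambda\e^{1-n}k_\e^{-n}\quad\text{for every }n\ge1 .
\]
Thus $\|Q(Y(\e)-X_0)\|\lesssim\e^{r+\delta}$. On the other hand, Duhamel's formula and \eqref{gain} give $\|QX(\e)\|\lesssim e^{-\e k_\e/4}+k_\e^{-r-\delta}$. It follows that
\[
\|QX_0\|\lesssim\e^{r+\delta}+\|QZ(\e)\|\lesssim\e^{r+\delta}+\e^{\gamma+\beta}.
\]
For small $\delta'$, the right side is $O(k_\e^{-r''})$ with $r''>r$. Hence $X_0\in H^{r'}$ for all $r'<r''$.

For the second part, suppose that $\|Z\|_{C_TH^{1/2}}=o(\e)$ along a sequence. By \eqref{Zeq2} and Lemma \ref{lem:g}, $\e^{-1}\int_0^tE_YY''\,dt'\to0$ in $H^{-1/2}$ for every $t$. By Lemma \ref{lem:X} and Theorem \ref{thm:main}, $Y\to X$ in $C_TC^2$. Rescaling $h$ and using \eqref{kdecay}, \eqref{line} and dominated convergence, we get
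\[
\e^{-1}E_YY''\longrightarrow-\frac{\tilde m_1(\tau)}{2|X'|}(X''\cdot\tau)\tau,\qquad\tau=X'/|X'| .
\]
This continuous limit must therefore vanish identically, which contradicts the hypothesis at $t=0$.
\end{proof}

\section{Norm Inflation below $H^2$}\label{sec:fail}

\begin{proof}[Proof of Theorem \ref{thm:fail}]
For $n\in\mathbb N$, let $\mathcal F_n$ be the set of well-stretched data in $H^r$ whose regularized solutions satisfy $\|Y(t)\|_{\dot H^r}\le n$ for all $t,\e\le1/n$. It is relatively closed, by continuous dependence in $H^1$ and lower semicontinuity of the norm. By Baire's theorem, it suffices to show that $\mathcal F_n$ has empty interior.

Suppose instead that $\mathcal F_n$ contains the $H^r$-ball of radius $2\rho$ about some $X_0$, which we may take to be smooth. For a solution $Y$ of \eqref{reg}, let $\Phi_t$ be the flow of its velocity field $v$. Then $Y(t)=\Phi_t(Y_0)$ and $\det\nabla\Phi_t=1$.

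\step{1}{The deformation is bounded}
We claim that there is $M_1\ge1$ such that
\begin{equation}\label{M1}
|\nabla\Phi_t(Y_0(s))|\le M_1
\end{equation}
for all $s$, all $t,\e\le1/n$, and all smooth $Y_0$ with $\|Y_0-X_0\|_{H^r}<\rho$.

Fix $\e,t,Y_0$, a unit vector $e$, and a smooth scalar function $\eta$ with $\|\eta\|=1$. For a small absolute constant $c$ and large integers $k$, the datum
\[
Y_0^k=Y_0+c\rho k^{-r}\eta(s)\cos(ks)\,e
\]
lies in $\mathcal F_n$, and $Y_0^k\to Y_0$ in $H^1$. For fixed $\e$, the field $v$ and all its derivatives depend continuously on $Y\in H^1$, uniformly on $\R^2$. So the corresponding flows $\Phi^k_t$ converge to $\Phi_t$ in $C^3_{loc}$, and
\[
Y^k(t)=\Phi_t^k(Y_0)+c\rho k^{-r}\eta\cos(ks)\,\nabla\Phi_t^k(Y_0)e+O(k^{-2r}).
\]
Project onto frequencies above $k/2$. The left side has $L^2$-norm at most $n(k/2)^{-r}$, and the first term on the right contributes $O(k^{-3})$. Letting $k\to\infty$ gives $\|\eta\,\nabla\Phi_t(Y_0)e\|\le Cn/\rho$. Since $\eta$ and $e$ are arbitrary, \eqref{M1} follows.

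\step{2}{A wave packet}
By \cite{LT} and Lemma \ref{lem:X}, the datum $X_0$ generates a smooth well-stretched solution $X$ of \eqref{peskin} on some interval $[0,T_0]$. Write $X_0'(0)=\ell\tau$ with $\ell>0$ and $|\tau|=1$, and put
\[
\mu=\frac1{2M_1},\qquad e=\tau+\mu\tau^\perp .
\]
Choose $\alpha\in(r-\frac32,\frac12)$ and $\delta>0$ with $\alpha+\frac12>(1+\delta)(r-1)$. Set $a=\e^\alpha$ and $\kappa=\e^{-\delta}$, and note that $\e=o(a^2)$. Fix a real $\zeta\in C_0^\infty(-1,1)$ with $\zeta(0)\ne0$. Let $Y$ solve \eqref{reg} with
\[
Y_0=X_0+W,\qquad W(s)=\frac{a\e}\kappa\,\zeta(s/\e)\sin(\kappa s/\e)\,e .
\]
Then $\|W\|_{H^r}\lesssim a\e^{1/2}(\kappa/\e)^{r-1}\to0$, so \eqref{M1} applies for small $\e$. Also $\|W'\|\lesssim a\e^{1/2}$, and $\|R'\|\lesssim\e$ by \eqref{R}. Therefore \eqref{stab} shows that \eqref{boot} holds on $[0,T_0]$, and that
\begin{equation}\label{budget}
\sup_{[0,T_0]}\|Z'\|^2+\int_0^{T_0}\cD_Y(Z'')^2\,dt\le C_1a^2\e .
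\end{equation}
Fix a large number $L$, and let $T_\e=L\e/a^2$, which tends to $0$. Below, constants may depend on $L$, except for $C_1$ and $C_2$. By \eqref{budget}, there is $t_\e\le T_\e$ such that
\begin{equation}\label{good}
\cD_Y(Z'')(t_\e)\le(C_1/L)^{1/2}a^2 .
\end{equation}
Estimate \eqref{budget} also gives $\int_0^{T_\e}\Lambda\,dt\lesssim1$.

\step{3}{The structure of the solution at time $t_\e$}
Consider trajectories of $v$ starting on the segment from $X_0(s)$ to $Y_0(s)$, which has length $o(\e)$. By \eqref{vbound} and Gronwall's inequality, they stay within $\e$ of $Y(s,t)$ for $t\le T_\e$. The variational equations then give $|\nabla^j\Phi_{t_\e}|\lesssim\e^{1-j}$ on this segment, for every $j\ge1$. On the circle $|\sigma|\le\pi/\e$, define
\begin{gather*}
\xi_\e(\sigma)=a^{-1}Z'(\e\sigma,t_\e),\qquad J_\e(\sigma)=\nabla\Phi_{t_\e}(X_0(\e\sigma)),\\
\vartheta_\e(\sigma)=a^{-1}\big(J_\e(\sigma)X_0'(\e\sigma)-X'(\e\sigma,t_\e)\big).
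\end{gather*}
Then $\xi_\e$ is bounded in $L^2$, $J_\e$ is bounded in every $C^j$, and $|J_\e|\le M_1+o(1)$. From $Y'=\nabla\Phi(Y_0)Y_0'$ we obtain
\begin{equation}\label{struct}
\xi_\e=\vartheta_\e+\zeta(\sigma)\cos(\kappa\sigma)J_\e e+o(1)\qquad\text{in }L^2 .
\end{equation}

We claim that $\vartheta_\e$ is precompact in $L^2_{loc}(\R)$ as $\e\to0$. Use Proposition \ref{prop:weight} with
\[
\tw(k)=x^2\la x\ra^{-3/2}\la x/\sqrt\kappa\ra^{-1}\la x/\kappa\ra^{1/2},\qquad x=\e k .
\]
Here $k\tw'/\tw$ lies in $[-\frac12,\frac52]$, and it is at least $1$ for $x\le1$ once $\kappa\ge4$. Moreover $\tw\le x$ everywhere, $\tw\gtrsim1$ for $x\ge1$, and $\tw\lesssim1$ for $x\ge\kappa/2$. So $\omega=k\tw$ is admissible with an absolute $N$.

We have $\|X(t)\|_\omega\lesssim\e$. By the rapid decay of $\hat\zeta$, we also have $\|W\|_\omega\lesssim a\e^{1/2}$. Hence $\|Z(t_\e)\|_\omega\lesssim a\e^{1/2}$. Let $\Pi_\kappa$ project onto $\sigma$-frequencies at most $\sqrt\kappa$. Since $\tw\approx x^{1/2}$ for $1\le x\le\sqrt\kappa$, the functions $\Pi_\kappa\xi_\e$ are bounded in $H^{1/2}$.

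The $C^j$-norms of $\vartheta_\e$ are $O(1/a)$ for every $j$, and $\kappa$ is a positive power of $1/\e$. So $(1-\Pi_\kappa)\vartheta_\e\to0$ in $L^2$. The image under $\Pi_\kappa$ of the oscillating term in \eqref{struct} also tends to $0$ in $L^2$. Thus $\vartheta_\e-\Pi_\kappa\xi_\e\to0$ in $L^2$, and Rellich's theorem proves the claim.

\step{4}{The slowly varying part vanishes}
Let $\psi$ be a divergence-free Schwartz field. Set $\Psi=\phi*\psi$ and $\Gamma_\e(\sigma)=\e^{-1}(Y(\e\sigma,t_\e)-Y(0,t_\e))$. Apply \eqref{test} to $Y_\#Z''$ and the test field $\psi((x-Y(0,t_\e))/\e)$. By \eqref{good},
\begin{equation}\label{small}
\Big|\int\xi_\e\cdot\partial_\sigma[\Psi(\Gamma_\e)]\,d\sigma\Big|\le(C_1/L)^{1/2}\,a\,\|\nabla\psi\|_{L^2(\R^2)} .
\end{equation}
Write $X'(0,t_\e)=\ell_\e\tau_\e$ with $\ell_\e>0$ and $|\tau_\e|=1$, so that $\ell_\e\to\ell$ and $\tau_\e\to\tau$. Let $\Xi_\e(\sigma)=\int_0^\sigma\xi_\e=O(|\sigma|^{1/2})$. Then
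\[
\Gamma_\e'=\ell_\e\tau_\e+a\xi_\e+O(\e|\sigma|),\qquad\Gamma_\e=\sigma\ell_\e\tau_\e+a\Xi_\e+O(\e\sigma^2).
\]
Also $|\Gamma_\e(\sigma)|\ge c|\sigma|-C$, because $X$ is well-stretched. Use the mean value theorem for $|\sigma|\le\e^{-1/4}$, and the decay of $\Psi$ elsewhere. Uniformly for $\psi$ in bounded subsets of the Schwartz class, this gives
\begin{equation}\label{expand}
\big\|\partial_\sigma[\Psi(\Gamma_\e)]-\nabla\Psi(\sigma\ell_\e\tau_\e)(\ell_\e\tau_\e+a\xi_\e)\big\|_{L^2}\lesssim\e+a\sup_\sigma\la\sigma\ra^{-1}|\Xi_\e(\sigma)| .
\end{equation}

By \eqref{small} and \eqref{expand}, every weak limit $\xi\in L^2(\R)$ of $\xi_\e$ satisfies $\int\xi\cdot\partial_\sigma[\Psi(\sigma\ell\tau)]\,d\sigma=0$. Take $\psi$ to be the skew gradient of an arbitrary Schwartz function. On the Fourier side we find
\[
\hat\phi(\eta)\,(\eta\cdot\tau)\;\eta^\perp\cdot\hat\xi(\ell\,\eta\cdot\tau)=0\qquad\text{for a.e. }\eta\in\R^2 .
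\]
The analytic function $\hat\phi$ is nonzero almost everywhere. For fixed $\eta\cdot\tau\ne0$, the vectors $\eta^\perp$ span $\R^2$. Hence $\xi=0$, that is, $\xi_\e\rightharpoonup0$.

It follows that the supremum in \eqref{expand} tends to $0$. By \eqref{struct} and Step 3, we also get $\vartheta_\e\to0$ in $L^2_{loc}$.

\step{5}{The shear stress cannot be small}
Fix a Schwartz function $\Theta\ge0$ with $\Theta(0)>0$, such that $\hat\Theta$ is supported in a closed ball about $0$ on which $\hat\phi\ne0$. Then
\[
\Psi=\nabla^\perp\Big(\tfrac12(x\cdot\tau_\e^\perp)^2\,\Theta(x)\Big)
\]
equals $\phi*\psi$ for a divergence-free $\psi$ in a fixed bounded subset of the Schwartz class. On the line $\R\tau_\e$ we have $\nabla\Psi\,u=-\Theta\,(u\cdot\tau_\e^\perp)\tau_\e$ for all $u\in\R^2$. In particular $\nabla\Psi\,\tau_\e=0$ there. Insert \eqref{expand} into \eqref{small} and divide by $a$. This gives
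\begin{equation}\label{upper}
\limsup_{\e\to0}\Big|\int\Theta(\sigma\ell_\e\tau_\e)\,(\xi_\e\cdot\tau_\e)(\xi_\e\cdot\tau_\e^\perp)\,d\sigma\Big|\le C_2L^{-1/2},
\end{equation}
with $C_2$ independent of $L$. By \eqref{struct} and Step 4, the integral equals
\[
\frac12\int\Theta(\sigma\ell\tau)\,\zeta(\sigma)^2\,(J_\e e\cdot\tau)(J_\e e\cdot\tau^\perp)\,d\sigma+o(1).
\]
The definition of $\vartheta_\e$ shows that $J_\e\tau=\tau+o(1)$ in $L^2(-1,1)$. Since $J_\e$ is bounded and $\det J_\e=1$, we also have $J_\e\tau^\perp\cdot\tau^\perp=1+o(1)$. Hence, in $L^2(-1,1)$,
\[
J_\e e\cdot\tau^\perp=\mu+o(1),\qquad J_\e e\cdot\tau=1+\mu\,J_\e\tau^\perp\cdot\tau+o(1).
\]
Moreover $\mu|J_\e|\le\frac12+o(1)$ uniformly. The left side of \eqref{upper} is therefore at least
\[
\frac\mu4\int\Theta(\sigma\ell\tau)\,\zeta(\sigma)^2\,d\sigma .
\]
This number is positive and independent of $L$. For large $L$ we reach a contradiction, so $\mathcal F_n$ has empty interior.
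\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{The role of the threshold}

The un-regularized problem smooths out oscillations at all scales, and its critical Sobolev exponent is $3/2$. In the regularized problem, oscillations below the scale $\e$ survive and carry a stress. Step 5 above shows that, when $r<2$, the fluid must relieve the shear component of this stress, and that it can do so only by a large deformation. The energy involved is too small to affect the convergence in $H^1$, but the deformation destroys the bound in $H^r$. This happens for every smooth mollifier, so it cannot be prevented by moment conditions on $\phi$.

\subsection{Future problems}

For $3/2<r<2$ we have proved convergence in $H^1$ and generic unboundedness in $H^r$. We do not know for which $\gamma\in(1,r)$ convergence holds in $H^\gamma$, or whether (ii) can fail in this range. Data that lie in $C^{1,\alpha}$ but not in $B^{3/2}_{2,1}$ are not covered, and seem to require a localized version of \eqref{H1}. Our arguments also use the Hookean law and the smoothness of $\phi$. It would be interesting to find the corresponding thresholds for nonlinear tension laws and for kernels of limited smoothness.

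\end{document}
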